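\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{\Large\bf Holomorphic vertex operator algebras\\[1.5mm]
which are not cyclic orbifolds\\[1.5mm]
of lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an inequality satisfied by every cyclic orbifold of a holomorphic
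lattice vertex operator algebra. For each $c \ge 40$ divisible by $8$, we then
construct a holomorphic vertex operator algebra of central charge $c$, with
weight one Lie algebra of type $E_{8,2}C_{10,1}B_{c-36,1}B_{2,1}$, which
violates it. Every holomorphic vertex operator algebra of central charge at
most $24$ is such an orbifold, so the range of the method is determined except
for $c=32$.
\end{abstract}

\section{Introduction.}

A basic way to produce a holomorphic vertex operator algebra (VOA) is to start
from the lattice VOA $V_L$ of an even unimodular lattice $L$, take the fixed
points of an automorphism of finite order, and adjoin twisted sectors. This was
done for order $2$ in \cite{FLM,DGM}, for order $3$ in \cite{Mi,SS}, and for
arbitrary order in \cite{EMS}. We call the result a \emph{cyclic orbifold} of
$V_L$.

Up to central charge $24$, one application of this construction is always
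enough. In central charges $8$ and $16$ there are only lattice VOAs \cite{DM04}.
In central charge $24$, each of the $70$ holomorphic VOAs with nonzero weight
one space is a cyclic orbifold of the Leech lattice VOA \cite{MS,ELMS}. By the
recent uniqueness theorem \cite{DJJR}, the only other one is the Moonshine VOA,
which is also such an orbifold. This leads to the following question.
\begin{quote}
For which $c$ is every holomorphic VOA of central charge $c$ a cyclic orbifold
of a lattice VOA?
\end{quote}

A nontrivial cyclic orbifold has a nontrivial automorphism. Hence
counterexamples can be obtained by prescribing the automorphism group, as in
\cite{FG}. That approach does not tell us where the failure begins. In this
paper we prove the following (Theorem~\ref{thm:main}).

\begin{thm*}
Let $c \ge 40$ be divisible by $8$. There is a holomorphic VOA of central charge
$c$, whose weight one Lie algebra is of type $E_{8,2}C_{10,1}B_{c-36,1}B_{2,1}$,
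which is not a cyclic orbifold of any lattice VOA.
\end{thm*}

Here $X_{m,k}$ stands for the simple Lie algebra of type $X_m$ at level $k$.
The answer to the question is thus as follows.
\begin{equation*}
\begin{array}{c|c|c}
c & \text{Is every holomorphic VOA a cyclic orbifold?} & \text{Source} \\ \hline\hline
8,\ 16 & \text{yes} & \text{\cite{DM04}} \\
24 & \text{yes} & \text{\cite{MS,ELMS,DJJR}} \\
32 & \text{not decided here} & \\
40,\ 48,\ 56,\ \dots & \text{no} & \text{Theorem~\ref{thm:main}}
\end{array}
\end{equation*}

The obstruction is an inequality (Theorem~\ref{thm:bound}) between the central
charge and the discriminant group of the lattice of weights of a Cartan
subalgebra. It applies to all lattices and all automorphisms at once, and it is
an equality for the $\BZ_3$-orbifolds constructed in \cite{SS}.

Some of the ideas used are due to others. H\"ohn \cite{Ho} organized the
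holomorphic VOAs of central charge $24$ by this discriminant group, and Lam
\cite{La20} computed the corresponding group for cyclic orbifolds of coinvariant
lattices; see also \cite{MR}. Our inequality is a crude form of those
computations, which has the advantage of holding in every central charge. In the
construction we change the number of free fermions attached to a known VOA, as
in \cite{HM}.

\begin{rem*}
This is a limited result, and it falls well short of a classification beyond
central charge $24$. We do not settle the case $c=32$. Nor do we obtain an
obstruction to orbifolds by non-cyclic groups, or to iterated orbifolds.
\end{rem*}

\section{Review.}

\subsection{Cyclic orbifolds.}

A VOA is \emph{strongly rational} if it is simple, self-dual, rational,
$C_2$-cofinite and of CFT type. A \emph{holomorphic} VOA is a strongly rational
VOA whose only irreducible module is itself. Throughout, $L$ is a
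positive-definite even unimodular lattice, and we identify
$\Fh:=L \otimes_{\BZ} \BC$ with the standard Cartan subalgebra of the reductive
Lie algebra $(V_L)_1$.

If $V$ is the cyclic orbifold of $V_L$ by an automorphism $g$ of order $n$, then
$V$ is a $\BZ_n$-graded extension of $V_L^g$ (see \cite{EMS}). The grading
defines $\gamma \in \Aut(V)$ of finite order such that
\begin{equation} \label{eq:common}
V^{\gamma} \cong V_L^{g}.
\end{equation}
This is the only property of cyclic orbifolds that we use.

\subsection{Lattices of weights.}

Let $X$ be a simple self-dual VOA of CFT type. Its weight one space has the
bilinear form given by $a_1b=\pair{a}{b}{\bf 1}$. Let $H \subset X_1$ be an
abelian subalgebra on which this form is nondegenerate, and whose zero modes act
semisimply on $X$. For an $H$-stable subspace $M \subset X$, put
\begin{equation*}
\Lambda(M):=\bigl\{\lambda \in H \mid \text{some nonzero $u \in M$ has
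$h_0u=\pair{\lambda}{h}u$ for all $h \in H$}\bigr\}.
\end{equation*}

\begin{lem} \label{lem:cyclic}
Let $\gamma \in \Aut(X)$ be of finite order $n$, and assume that
$H \subset X^{\gamma}$. Then $\Lambda(X)$ and $\Lambda(X^{\gamma})$ are groups,
and $\Lambda(X)/\Lambda(X^{\gamma})$ is a finite cyclic group.
\end{lem}

\begin{proof}
Since $X$ is simple, $Y(u,z)v \ne 0$ for all nonzero $u,\,v \in X$
(\cite[Proposition 11.9]{DL}). So both sets are closed under addition. The
invariant form is nondegenerate on $X$ and on $X^{\gamma}$, and it pairs the
weight $\lambda$ with $-\lambda$. Hence both sets are groups.

By \cite{DM97}, the eigenspaces $X^{(j)}$, $j \in \BZ_n$, of $\gamma$ are nonzero
irreducible $X^{\gamma}$-modules. Thus $\Lambda(X^{(j)})$ lies in a single coset
of $\Lambda(X^{\gamma})$. By the nonvanishing above, sending $j$ to this coset is
a homomorphism from $\BZ_n$ onto $\Lambda(X)/\Lambda(X^{\gamma})$.
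\end{proof}

For a lattice $P$ with a nondegenerate rational form and dual lattice $P^{\ast}$,
we define the finite abelian group
\begin{equation*}
D(P):=P/(P \cap P^{\ast}).
\end{equation*}

\subsection{Simple current extensions.} \label{subsec:sc}

We say that a strongly rational VOA is \emph{positive} if all its irreducible
modules other than the VOA itself have positive lowest weight. We use three
known facts.

(a) Let $A$ be positive, and let $J$ be a simple current of order $2$ with
integral weights. Then $A \oplus J$ is a strongly rational VOA. Its irreducible
modules come from the irreducible $A$-modules $M$ whose weights are congruent
modulo $\BZ$ to those of $J \boxtimes M$. If $J \boxtimes M \not\cong M$, then
$M \oplus (J \boxtimes M)$ is one irreducible module, with the same quantum
dimension as $M$. If $J \boxtimes M \cong M$, then $M$ carries two inequivalent
module structures, each with half the quantum dimension of $M$. See
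\cite{KO,HKL,CKM1}.

(b) Let $A$ be positive, with all irreducible modules simple currents. These
modules form a finite abelian group, on which the weight modulo $\BZ$ is a
nondegenerate quadratic form $q$. If $I$ is a subgroup with $q|_I=0$ and
$I=I^{\perp}$, then the sum of the modules in $I$ is a holomorphic VOA
\cite{EMS}.

(c) Let $A$ and $B$ be positive VOAs which are each other's commutants in a
holomorphic VOA $U$. Then $U=\bigoplus_i A^i \otimes B^i$, where $A^i$ and $B^i$
run once through the irreducible modules of $A$ and of $B$. The bijection
$A^i \mapsto B^i$ preserves the fusion rules \cite{Lin,CKM2}.

\section{A bound for cyclic orbifolds.}

\subsection{Statement of the bound.}

Write a finite abelian group $D$ as a sum of cyclic groups of prime power order.
For a prime $p$, let $d_{p,1} \ge d_{p,2} \ge \cdots$ be the orders of the
summands which are $p$-groups. Put
\begin{equation*}
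\delta(D):=\sum_{p}\,\sum_{i \ge 3}(d_{p,i}-1).
\end{equation*}
Thus the two largest summands are discarded for each prime. For example,
$\delta(\BZ_p^{m})=(m-2)(p-1)$ for $m \ge 2$.

\begin{thm} \label{thm:bound}
Let $V$ be a holomorphic VOA of central charge $c$. Assume that
\eqref{eq:common} holds for automorphisms $\gamma$ and $g$ of finite order, and
let $H$ be a Cartan subalgebra of $(V^{\gamma})_1$. Then $\Lambda(V)$ is a
rational lattice spanning $H$, and
\begin{equation*}
\delta\bigl(D(\Lambda(V))\bigr) \le c-\dim H.
\end{equation*}
\end{thm}

\begin{cor} \label{cor:bound}
Let $V$ be a holomorphic VOA of central charge $c$. Assume that $V_1$ is
semisimple and has no outer automorphisms, and let $\Lambda(V)$ be taken with
respect to a Cartan subalgebra of $V_1$. If $V$ is a cyclic orbifold of a
lattice VOA, then $\delta(D(\Lambda(V))) \le c-\rank V_1$.
\end{cor}

\begin{proof}
The automorphism $\gamma$ in \eqref{eq:common} acts on $V_1$ as an inner
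automorphism of finite order. So it fixes some Cartan subalgebra $H$ of $V_1$
pointwise, and $H$ is then a Cartan subalgebra of $(V^{\gamma})_1$. All Cartan
subalgebras of $V_1$ are conjugate under $\Aut(V)$, so the choice of $H$ does not
affect $\Lambda(V)$ up to isometry. Now apply Theorem~\ref{thm:bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}.}

For a finite abelian group $D$, a prime $p$ and $j \ge 1$, let $a_{p,j}(D)$ be
the number of $i$ with $d_{p,i} \ge p^{j}$. This is the least number of
generators of the $p$-part of $p^{j-1}D$. Consequently:

(i) $a_{p,j}$ does not increase on passing to a subgroup or a quotient;

(ii) if $0 \to D' \to D \to D'' \to 0$ is exact and $D'$ (resp., $D''$) is
cyclic, then $a_{p,j}(D)$ exceeds $a_{p,j}(D'')$ (resp., $a_{p,j}(D')$) by at
most $1$.

\noindent
Let $\varphi$ be Euler's function. Since $p^{e}-1=\sum_{j=1}^{e}\varphi(p^j)$,
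we have
\begin{equation} \label{eq:delta}
\delta(D)=\sum_{p,\,j}\varphi(p^{j})\max\{a_{p,j}(D)-2,\,0\}.
\end{equation}

\begin{lem} \label{lem:neighbor}
Let $P$ and $P'$ be rational lattices in the same space. Assume that they have a
common sublattice $Q$ such that $P/Q$ and $P'/Q$ are finite cyclic groups. Then
$a_{p,j}(D(P)) \le a_{p,j}(D(P'))+2$ for all $p$ and $j$.
\end{lem}

\begin{proof}
Both $P^{\ast}$ and $P'^{\ast}$ lie in $Q^{\ast}$, and $Q^{\ast}/P^{\ast}$ is
cyclic. Put $S':=P' \cap P'^{\ast}$ and $S:=S' \cap P^{\ast}$. Then $S'/S$ embeds
in $Q^{\ast}/P^{\ast}$, so it is cyclic. By (ii),
\begin{equation*}
a_{p,j}(P'/S) \le a_{p,j}(D(P'))+1.
\end{equation*}
Let $\overline{Q}$ be the image of $Q$ in $D(P)$. Since
$Q \cap S \subset P \cap P^{\ast}$, the group $\overline{Q}$ is a quotient of
$Q/(Q \cap S)$, which is a subgroup of $P'/S$. By (i),
$a_{p,j}(\overline{Q}) \le a_{p,j}(P'/S)$. Finally, $D(P)/\overline{Q}$ is cyclic,
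so a second application of (ii) gives the assertion.
\end{proof}

\begin{lem} \label{lem:coinv}
Let $\nu$ be an automorphism of finite order of a free $\BZ$-module $M$ of finite
rank, with no nonzero fixed vector. If $D$ is a quotient of $M/(1-\nu)M$, then
\begin{equation*}
\sum_{p,\,j}\varphi(p^{j})\,a_{p,j}(D) \le \rank M.
\end{equation*}
\end{lem}

\begin{proof}
Write the characteristic polynomial of $\nu$ as $\prod_{m>1}\Phi_m^{n_m}$, where
$\Phi_m$ is the $m$-th cyclotomic polynomial. Recall that $\Phi_m(1)=p$ if $m$ is
a power of a prime $p$, and that $\Phi_m(1)=1$ for all other $m>1$.

Fix $p$ and $j$, and put $f:=\prod_{1 \le i<j}\Phi_{p^{i}}$ and $M':=f(\nu)M$.
Since $f(1)=p^{j-1}$, the image of $M'$ in $D$ is $p^{j-1}D$. So $p^{j-1}D$ is a
quotient of $M'/(1-\nu)M'$, whose order is $|\det(1-\nu|_{M'})|$. The
characteristic polynomial on $M'$ is obtained from that on $M$ by deleting the
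factors $\Phi_{p^i}$ with $i<j$. Comparing the $p$-parts of the two orders, we get
\begin{equation*}
\sum_{i \ge j}a_{p,i}(D) \le \sum_{i \ge j}n_{p^{i}}.
\end{equation*}
Multiply this by $\varphi(p^{j})-\varphi(p^{j-1}) \ge 0$ if $j \ge 2$, and by
$\varphi(p)$ if $j=1$. Summing over $j$ gives
$\sum_i \varphi(p^i)a_{p,i}(D) \le \sum_i \varphi(p^i)n_{p^i}$. Now sum over $p$,
and use $\sum_m \varphi(m)n_m=\rank M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Identify $V^{\gamma}$ with $V_L^{g}$, and call it $U$; note that $\rank L=c$.
The centralizer of $H$ in $(V_L)_1$ is a $g$-stable Cartan subalgebra of
$(V_L)_1$ (see \cite[Lemma 8.1]{K}). After conjugating by an automorphism of
$V_L$, we may assume that it is $\Fh$. Then $g$ permutes the weights of $\Fh$ on
$V_L$, so it induces an isometry $\nu$ of $L$. The fixed subspace $\Fh^{\nu}$ lies
in $U_1$ and centralizes $H$, so $\Fh^{\nu}=H$.

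In particular, the form is nondegenerate on $H$, and $H$ acts semisimply on $U$.
It also acts semisimply on $V$, because each eigenspace of $\gamma$ is an
irreducible $U$-module, and hence is generated by an $H$-eigenvector. Put
\begin{equation*}
P:=\Lambda(V), \qquad Q:=\Lambda(U), \qquad P':=\Lambda(V_L).
\end{equation*}
Here $P'$ is the orthogonal projection of $L$ to $H$. Since $L$ is unimodular,
$P'=(L^{\nu})^{\ast}$. By Lemma~\ref{lem:cyclic}, $P/Q$ and $P'/Q$ are finite
cyclic groups. So $P$ is a rational lattice spanning $H$, and
Lemma~\ref{lem:neighbor} applies.

Let $N$ be the orthogonal complement of $L^{\nu}$ in $L$. By unimodularity, the
two projections give $\nu$-equivariant isomorphisms
\begin{equation*}
D(P')=(L^{\nu})^{\ast}/L^{\nu} \cong L/(L^{\nu} \oplus N) \cong N^{\ast}/N.
\end{equation*}
Hence $\nu$ acts trivially on $N^{\ast}/N$, and $D(P')$ is a quotient of
$N^{\ast}/(1-\nu)N^{\ast}$. By \eqref{eq:delta} and Lemmas~\ref{lem:neighbor} and
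\ref{lem:coinv},
\begin{equation*}
\delta(D(P)) \le \sum_{p,\,j}\varphi(p^{j})\,a_{p,j}(D(P')) \le \rank N=c-\dim H.
\qedhere
\end{equation*}
\end{proof}

\begin{rem}
The bound is attained. By the tables of \cite{Ho}, there are holomorphic VOAs of
central charge $24$ for which the pair $(\rank V_1,\,D(\Lambda(V)))$ is
$(16,\BZ_2^{10})$, $(12,\BZ_3^{8})$, $(8,\BZ_5^{6})$ or $(6,\BZ_7^{5})$. In each
case $\delta=24-\rank V_1$. The three Lie algebras $A_{2,3}^6$,
$A_{5,3}D_{4,3}A_{1,1}^3$ and $E_{6,3}G_{2,1}^3$ of \cite{SS} belong to the second
case.
\end{rem}

\section{Construction of a holomorphic VOA.}

\subsection{Three VOAs with Ising fusion rules.} \label{subsec:ising}

Each VOA $A$ in this subsection is positive and has three irreducible modules
$A^{0}=A$, $A^{v}$, $A^{s}$, with
\begin{equation*}
A^{v} \boxtimes A^{v}=A^{0}, \qquad A^{v} \boxtimes A^{s}=A^{s}, \qquad
A^{s} \boxtimes A^{s}=A^{0} \oplus A^{v}.
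\end{equation*}
The quantum dimensions are $1$, $1$, $\sqrt{2}$. We shall use the fact that the
weights of an irreducible integrable module over an affine Lie algebra, with
respect to the finite Cartan subalgebra, fill one coset of the root lattice.

First, let $B_{(n)}$, $n \ge 2$, be the simple affine VOA of type $B_{n,1}$. It
has central charge $n+\frac12$, and its modules have lowest weights $0$,
$\frac12$, $\frac{2n+1}{16}$. In orthonormal coordinates,
\begin{equation*}
\Lambda(B_{(n)}^{0})=\Lambda(B_{(n)}^{v})=\BZ^{n}, \qquad
\Lambda(B_{(n)}^{s})=(\BZ+\tfrac12)^{n}.
\end{equation*}
The union of these two sets is $D_n^{\ast}$.

Second, let $E$ be the simple affine VOA of type $E_{8,2}$. It has central charge
$\frac{31}{2}$, and its modules have lowest weights $0$, $\frac32$,
$\frac{15}{16}$. For each of them, $\Lambda$ is the root lattice $E_8$ with its
form multiplied by $\frac12$. We denote this lattice by $P_1$.

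Third, take the holomorphic VOA of central charge $24$ with weight one Lie
algebra $C_{10,1}B_{6,1}$ (see \cite{Sch,La11}), and let $X$ be the commutant of
$B_{(6)}$ in it. Then $X$ is a conformal extension of the simple affine VOA of
type $C_{10,1}$. So it is strongly rational and positive \cite{KO,HKL}, of central
charge $\frac{35}{2}$, with $X_1$ of type $C_{10}$. The VOA $B_{(6)}$ has no other
irreducible module with integral weights, so it is the commutant of $X$. By
\S\ref{subsec:sc}\,(c), $X$ has three irreducible modules with the fusion rules
above, and their weights are congruent to $0$, $\frac12$, $\frac{3}{16}$ modulo
$\BZ$.

The irreducible modules of $C_{10,1}$ have highest weights
$\varepsilon_1+\cdots+\varepsilon_i$ for $0 \le i \le 10$, where
$\pair{\varepsilon_k}{\varepsilon_l}=\frac12\delta_{kl}$. Their lowest conformal
weights are $i(22-i)/48$, that is,
\begin{equation*}
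0,\ \ \tfrac{7}{16},\ \ \tfrac56,\ \ \tfrac{19}{16},\ \ \tfrac32,\ \
\tfrac{85}{48},\ \ 2,\ \ \tfrac{35}{16},\ \ \tfrac73,\ \ \tfrac{39}{16},\ \
\tfrac52 .
\end{equation*}
So $X^{0}$ involves only $i=0,\,6$, $X^{v}$ only $i=4,\,10$, and $X^{s}$ only
$i=3,\,7$. In particular, the lowest weights of $X^{v}$ and $X^{s}$ are at least
$\frac32$ and $\frac{19}{16}$. Identify $\sum_k x_k\varepsilon_k$ with
$x \in \BZ^{10}$. Then $\Lambda(X^{0})=\Lambda(X^{v})$ is the set of $x$ with
$\sum_k x_k$ even, and $\Lambda(X^{s})$ is the set of $x$ with $\sum_k x_k$ odd.

\subsection{The VOA $V(c)$.}

Let $c \ge 40$ be divisible by $8$, and put $n:=c-36$, so that $n \equiv 4 \bmod 8$.
By \S\ref{subsec:sc}\,(a), we have the strongly rational VOAs
\begin{equation*}
Y:=(E^{0} \otimes B_{(n)}^{0}) \oplus (E^{v} \otimes B_{(n)}^{v}), \qquad
Z:=(X^{0} \otimes B_{(2)}^{0}) \oplus (X^{v} \otimes B_{(2)}^{v}),
\end{equation*}
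of central charges $n+16$ and $20$. Each has four irreducible modules, all of
quantum dimension $1$, and hence all simple currents. Those of $Y$ are $Y$ itself,
\begin{equation*}
Y^{v}=(E^{0} \otimes B_{(n)}^{v}) \oplus (E^{v} \otimes B_{(n)}^{0}),
\end{equation*}
and two modules $Y^{\pm}$ with underlying space $E^{s} \otimes B_{(n)}^{s}$. The
modules $Z$, $Z^{v}$, $Z^{\pm}$ are described in the same way.

The lowest weights of $Y^{v}$ and $Z^{v}$ are $\frac12$. The lowest weight of
$Y^{\pm}$ is $\frac{15}{16}+\frac{2n+1}{16}=1+\frac{n}{8}$. That of $Z^{\pm}$ is at
least $\frac{19}{16}+\frac{5}{16}=\frac32$, and is congruent to it modulo $\BZ$.
Therefore, for both $Y$ and $Z$, the quadratic form $q$ takes the value $\frac12$
on all three nonzero elements. Since $q(2a)=4q(a)=0$, both fusion groups are
$\BZ_2^{2}$.

It follows that every bijection between the nonzero elements of the two groups
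extends to an isometry. The graph of such an isometry is a subgroup $I$ with
$q|_I=0$ and $I=I^{\perp}$. We choose a bijection which does \emph{not} match
$Y^{v}$ with $Z^{v}$. By \S\ref{subsec:sc}\,(b),
\begin{equation} \label{eq:V}
V(c):=(Y \otimes Z) \oplus (Y^{v} \otimes Z^{+}) \oplus (Y^{+} \otimes Z^{v})
\oplus (Y^{-} \otimes Z^{-})
\end{equation}
is a holomorphic VOA of central charge $n+36=c$.

\begin{thm} \label{thm:main}
The Lie algebra $V(c)_1$ is of type $E_{8,2}C_{10,1}B_{c-36,1}B_{2,1}$, and $V(c)$
is not a cyclic orbifold of any lattice VOA. More precisely, there are no
automorphisms $\gamma$ of $V(c)$ and $g$ of $V_L$, both of finite order, such that
$V(c)^{\gamma} \cong V_L^{g}$, for any even unimodular lattice $L$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}.}

The last three summands in \eqref{eq:V} have lowest weight at least $2$. So do
$E^{v} \otimes B_{(n)}^{v}$ and $X^{v} \otimes B_{(2)}^{v}$. Hence $V(c)_1$ is the
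weight one space of $E \otimes B_{(n)} \otimes X \otimes B_{(2)}$, which is of the
stated type. Its four simple ideals are pairwise non-isomorphic and have no
diagram automorphisms. Thus $V(c)_1$ has no outer automorphisms. Its rank is
$n+20$, so
\begin{equation} \label{eq:corank}
c-\rank V(c)_1=16.
\end{equation}

\begin{prop} \label{prop:D}
We have $D(\Lambda(V(c))) \cong \BZ_2^{20}$.
\end{prop}

\begin{proof}
By \S\ref{subsec:ising}, the weights of $Y$ and of $Y^{v}$ form
$P_1 \times \BZ^{n}$, and those of $Y^{\pm}$ form
$P_1 \times (\BZ+\frac12)^{n}$. The weights of $Z$ and of $Z^{v}$ are the pairs
$(x,y) \in \BZ^{10} \times \BZ^{2}$ with $\sum_k x_k$ even. Those of $Z^{\pm}$ are
the pairs $(x,y) \in \BZ^{10} \times (\BZ+\frac12)^{2}$ with $\sum_k x_k$ odd. Let
$P_3$ be the union of the last two sets; it carries the form
$\frac12\,x \cdot x'+y \cdot y'$.

The four summands in \eqref{eq:V} realize all four combinations of these sets.
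(It is here that the choice of bijection is used.) Hence
\begin{equation*}
\Lambda(V(c))=P_1 \oplus D_n^{\ast} \oplus P_3 .
\end{equation*}
Since $P_1^{\ast}=2P_1$, we have $D(P_1) \cong \BZ_2^{8}$. Since $n$ is even,
$D(D_n^{\ast})=D_n^{\ast}/D_n \cong \BZ_2^{2}$.

The lattice $P_3$ has index $2$ in $\BZ^{10} \oplus D_2^{\ast}$, whose determinant
for the above form is $2^{-12}$. So $\det P_3=2^{-10}$. The dual of
$\BZ^{10} \oplus D_2^{\ast}$ is $2\BZ^{10} \oplus D_2$, and $P_3^{\ast}$ is
generated by this dual together with the vector $((1,\dots,1),(1,0))$. All these
vectors lie in $P_3$. Hence $D(P_3)=P_3/P_3^{\ast}$ has order $2^{10}$. All inner
products in $P_3$ lie in $\frac12\BZ$, so $2P_3 \subset P_3^{\ast}$. Therefore
$D(P_3) \cong \BZ_2^{10}$.
\end{proof}

By Proposition~\ref{prop:D} and \eqref{eq:corank},
\begin{equation*}
\delta\bigl(D(\Lambda(V(c)))\bigr)=18>16=c-\rank V(c)_1 .
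\end{equation*}
The proof of Corollary~\ref{cor:bound} uses only \eqref{eq:common}. So no
isomorphism \eqref{eq:common} exists for $V=V(c)$, and Theorem~\ref{thm:main}
follows. \qed

\end{document}
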